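\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tabularx,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\IPS}{\ensuremath{\mathsf{IPS}}}
\newcommand{\EF}{\ensuremath{\mathsf{EF}(\mathbb{F})}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}^2}}
\newcommand{\ACtwo}{\ensuremath{\mathsf{AC}^0[2]}}
\newcommand{\WRank}{\mathsf{WRank}}
\newcommand{\TRankP}{\mathsf{TRankP}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\ABP}{\mathsf{ABP}}
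\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\topf}{top}
\DeclareMathOperator{\pth}{path}
\DeclareMathOperator{\poly}{poly}

\title{\textbf{The Proof-Theoretic Strength of\\ Algebraic Circuit Lower Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that rank-based algebraic circuit lower bounds rest on exactly one principle, the weak rank principle. We also prove, unconditionally, that propositional reasoning about sparse polynomials cannot replace this principle, however strong that reasoning is. Our results are as follows.

\begin{description}[leftmargin=10pt]
\item[Extended Frege modulo fields]
Add to Extended Frege the axioms of fields, or of ordered fields, for polynomials written as sums of monomials. Over every field, and for every homogeneous polynomial of degree $2\le d\le\sqrt{\log s}$, a proof in this system of a size-$s$ lower bound for product-depth two has size $\exp(s^{\Omega(d^{-3/2})})$. For general circuits and large degrees we obtain $\exp(s^{\Omega(1)})$ when individual degrees in the proof are at most $s^{1/10}$. This is an algebraic form of the Kraj\'{\i}\v{c}ek--Razborov conjecture for a system that simulates Extended Frege.

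\item[Constant-depth algebraic reasoning]
Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret derived the hardness of lower-bound statements for constant-depth \IPS\ from a hypothesis on tensor rank. We refute that hypothesis in all sufficiently large constant depths, for circuit sizes up to $4^{n-3}$.

\item[The strength of the rank method]
Every rank-method lower bound with a factor-two gap reduces to the weak rank principle. Conversely, any superpolynomial constant-depth lower bound for a polynomial of logarithmic degree implies the principle. So constant-depth \IPS\ has quasipolynomial proofs of the Limaye--Srinivasan--Tavenas lower bound if and only if it has such proofs of the weak rank principle. Whether it does remains open.
\end{description}
\end{abstract}

\section{Introduction}

Proof complexity makes the difficulty of proving circuit lower bounds into a mathematical question. The assertion that a function has a small circuit is written as a system of constraints, and one asks how long a refutation of that system must be. A conjecture associated with Kraj\'{\i}\v{c}ek and Razborov~\cite{Kra04,Razb15} says that Extended Frege has no short proof of a superpolynomial lower bound for any function. The conjecture has been confirmed only for far weaker systems.

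Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret~\cite{GGLST26} brought this programme to algebraic circuits. They formalised the constant-depth lower bound of Limaye, Srinivasan and Tavenas~\cite{LST25} and Forbes~\cite{For24} in $\mathsf{VNC}^2$. They showed that Polynomial Calculus Resolution over $\F_2$ has no short proofs of superpolynomial lower bounds. Under a hypothesis about tensors, they obtained a similar conclusion for the constant-depth Ideal Proof System (\IPS). Their upper bound and their unconditional lower bound are far apart, which raises the following question.

\begin{tcolorbox}[colback=white,boxrule=0.6pt]
\itshape Which principle do algebraic circuit lower bounds actually need, and can a strong proof system do without it?
\end{tcolorbox}

\subsection{The rank method and the weak rank principle}

A rank method assigns a matrix $M(g)$ to each polynomial $g$. It shows that the rank is small when $g$ has a small circuit and large when $g$ is the target. The last step of such a proof is always the same: a matrix of large rank does not factor through a space of small dimension.

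This step is the \emph{weak rank principle}, studied by Garl\'{\i}k, Gryaznov, Ren and Tzameret~\cite{GGRT26}. We write $\WRank_K$ for the unsatisfiable system
\[
ZY=I_{2K},
\]
where $Z$ is a $2K\times K$ matrix of variables and $Y$ is a $K\times 2K$ matrix of variables.

The other step, bounding the rank for all small circuits, is where the ingenuity of a lower bound lies. We shall see that it needs no proof-theoretic strength beyond expanding polynomials of low degree.

\subsection{Our results}

Let $f$ be homogeneous of degree $d$ in $n$ variables. The system $\Circ(f,s,\Delta)$ says that a universal circuit for size $s$ and product-depth $\Delta$ has the same coefficients as $f$ up to degree $d$. Its unknowns are the weights of that circuit, and its size is $s^{O(d\Delta)}$. Refuting it proves a lower bound for $f$. Table~\ref{tab} summarises our results.

\begin{table}[ht]
\centering\small
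\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{@{}p{0.3\linewidth}X@{}}
\hline
\textbf{Proof system}&\textbf{Algebraic circuit lower bounds}\\
\hline
Extended Frege modulo fields&\textbf{Unconditionally hard}, over every field and for every homogeneous target of low degree.\\
Constant-depth \IPS, \ACtwo-Frege&\textbf{Equivalent to $\WRank$}, up to quasipolynomial size and for targets of low degree. The high-order tensor rank principle is easy.\\
\NC-Frege, Frege&\textbf{Provable in quasipolynomial size} whenever a rank method with a factor-two gap applies.\\
\hline
\end{tabularx}
\caption{What it takes to prove an algebraic circuit lower bound.}\label{tab}
\end{table}

\subsubsection{Lower bounds for Extended Frege modulo fields}

The system \EF\ is Extended Frege whose atoms are statements $g=0$ about polynomials over $\F$, together with the field axioms for these atoms. If $\F$ is ordered, we also allow atoms $g>0$ and the order axioms. Polynomials are written as sums of monomials and may have any degree.

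This system contains Polynomial Calculus and, over ordered fields, Sum-of-Squares. It simulates Extended Frege on $3$-CNFs. It can also split into cases on whether a polynomial vanishes. Case analysis defeats the usual degree lower bounds: it refutes the pigeonhole equations with quadratic polynomials, whereas Polynomial Calculus needs linear degree~\cite{Razb98}.

\begin{theorem}[Corollary~\ref{cor:hard}]\label{thm:A}
Let $\F$ be any field, let $f$ be any homogeneous polynomial of degree $d\ge2$ in $n$ variables, and let $s\ge n$ be sufficiently large.
\begin{enumerate}
\item If $d\le\sqrt{\log s}$ and $\Delta\ge2$, every \EF\ refutation of $\Circ(f,s,\Delta)$ has size $\exp(s^{\Omega(d^{-3/2})})$.
\item If $d\le s^{1/10}$ and $\Delta\ge\log d$, every \EF\ refutation of $\Circ(f,s,\Delta)$ with individual degrees at most $s^{1/10}$ has size $\exp(\Omega(s^{1/5}))$.
\end{enumerate}
\end{theorem}

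For $\Delta=O(\log d)$, both bounds are superpolynomial in the size of the formula. The first item covers the statement proved in~\cite{LST25,For24}. The second covers general circuits, by depth reduction~\cite{VSBR83}, and targets such as the Permanent. Both remain true when Extended Frege is replaced by any sound propositional proof system.

\paragraph*{Proof overview for Theorem~\ref{thm:A}}
We give a truth value to every atom of the proof so that all axioms hold. A random restriction first turns the universal circuit into a narrow branching program and kills all monomials with many variables. The equations for the branching program follow from a tower of matrix equations $Z^jY^j=Y^{j-1}$, with the right-hand sides suitably reshaped.

The tower may have no solution, but its top-degree part $Z^jY^j=0$ has many. We fix a generic solution $\xi$ of the top-degree part. To evaluate a polynomial, we reduce it by the tower equations until its top form is nonzero at $\xi$, and take the value there. For monomials that involve few rows and columns, the top-degree equations behave like a reduced complete intersection. This makes the evaluation well defined and multiplicative.

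\subsubsection{Short proofs of the tensor rank principle}

The conditional theorem of~\cite{GGLST26} assumes that constant-depth \IPS\ needs size $2^{K^\varepsilon}$ to show that a diagonal tensor of order $n$ over $\F_2$ has rank above $K=\lfloor\sqrt s\rfloor$. We show that once the order exceeds $\log K$ by a constant, this is only a pigeonhole principle.

\begin{theorem}[Informal; Theorem~\ref{thm:tensor} and Corollary~\ref{cor:false}]\label{thm:B}
Over $\F_2$, the tensor rank principle for rank $K$ and order $r\ge\lceil\log K\rceil+3$ has constant-depth \IPS\ proofs of size $\poly(r)\,2^{(\log K)^{O(1)}}$, for every diagonal tensor with at least $4K(\lceil\log K\rceil+2)$ nonzero entries. Hence the hypothesis of \cite[Theorem~1.4]{GGLST26} fails in every sufficiently large depth whenever $s\le4^{n-3}$ and the lower bound in question is true.
\end{theorem}

\subsubsection{The weak rank principle is necessary and sufficient}

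Our last result supplies a hypothesis that is both sufficient and necessary.

\begin{theorem}[Informal; Theorem~\ref{thm:equiv}]\label{thm:C}
For constant-depth \IPS\ over any field, and for \ACtwo-Frege and $\mathsf{TC}^0$-Frege over $\F_2$, either all or none of the following have quasipolynomial-size proofs:
\begin{enumerate}
\item the weak rank principle;
\item every lower bound given by a rank method with a factor-two gap;
\item the lower bound of Limaye, Srinivasan and Tavenas, and Forbes;
\item some size-$n$ lower bound for product-depth two, for some polynomial of degree at most $\log n$.
\end{enumerate}
\end{theorem}

The step from the first item to the second uses only the truth of the rank bound and never looks at its proof. It therefore gives short \NC-Frege and Frege proofs of rank-based lower bounds without formalising them (Corollary~\ref{cor:frege}).

\subsection{Relation to other work}

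The closest works are~\cite{GGLST26,GGRT26}. They use an iterated rank principle to compress an arbitrary function or polynomial, in the manner of~\cite{Kra04,Razb15}, and they show that the principle is needed for several kinds of lower bound. Our tower of equations and Lemma~\ref{lem:necessary} adapt that construction. Their lower bounds concern Polynomial Calculus Resolution and Sherali--Adams with Boolean variables. Those results and Theorem~\ref{thm:A} are incomparable, since our variables range over a field. Degree lower bounds for rank principles appear in~\cite{GGPS23} for Polynomial Calculus and in~\cite{KY26} for Sum-of-Squares. None of these systems has case analysis.

Propositional reasoning about field equations underlies the theory $\mathsf{LA}$ of Soltys and Cook~\cite{SC04}. The geometry we use is a simple case of the varieties of complexes~\cite{DS81}. Splitting each variable into two copies before restricting is a standard device of Alekhnovich and Razborov. The encoding by universal circuits follows~\cite{Raz10,ST21}.

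The factorisation in Theorem~\ref{thm:sufficient} is due to Efremenko, Garg, Oliveira and Wigderson~\cite{EGOW18}, who used it to prove barriers. We use it to construct proofs. Theorem~\ref{thm:B} exploits the fact that long products over $\F_2$ usually vanish, as in~\cite{GK98}. Equivalences in the style of Theorem~\ref{thm:C} are known for Boolean lower bounds and pigeonhole principles~\cite{CLO24}.

\subsection{Discussion and conclusions}

From the side of algebraic complexity, all rank methods with a factor-two gap need only one principle. Over a field, no amount of combinatorial reasoning about sparse polynomials substitutes for it.

From the side of proof complexity, we stress what is \emph{not} proved here.
\begin{itemize}
\item We prove no lower bound for constant-depth \IPS. We show that the desired one is equivalent to the hardness of $\WRank$. Exponential $\mathsf{AC}^0[p]$-Frege lower bounds were recently announced for Tseitin formulas~\cite{Tse26}, but we know of none for $\WRank$ over $\F_p$.
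\item Theorem~\ref{thm:A} gives no Extended Frege lower bound for Boolean tautologies. Its formulas have no axioms $x^2=x$, so they assert lower bounds over $\Fbar$. The lower bound of~\cite{LST25,For24} is valid in that generality.
\item Our upper bounds are propositional. They do not give uniform proofs in $\mathsf{VNC}^2$.
\end{itemize}

\section{Preliminaries}

Logarithms are to base two. \emph{Quasipolynomial} in $n$ means $2^{(\log n)^{O(1)}}$.

\subsection{Algebraic complexity}

Circuits have unbounded fan-in, sum gates compute linear combinations, and size counts wires. Throughout, $f\in\F[u_1,\dots,u_n]$ is homogeneous of degree $d\ge2$, and $n,d\le s$. In size estimates we also assume $\Delta\le s$.

\begin{definition}[Lower-bound formula]
The \emph{universal circuit} $U(u,w)$ has levels $0,\dots,\Delta$. Level $0$ consists of $s$ linear forms in $u$. For each $e\in\{0,\dots,d\}$, level $j\ge1$ has $s$ gates
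\[
\prod_{b=1}^{e}\lambda_b\prod_{b=1}^{s}(1+\lambda'_b),
\]
from which $1$ is subtracted when $e=0$. Each $\lambda_b$ and $\lambda'_b$ is a linear combination of all gates on lower levels. The output is a linear combination of all gates. Every coefficient in these linear forms and combinations is a separate variable, called a \emph{weight}, and $w$ is the list of weights.

The system $\Circ(f,s,\Delta)$ equates the coefficients of $U(u,w)$ and $f$ at every $u$-monomial of degree at most $d$.
\end{definition}

\begin{lemma}\label{lem:universal}
The system $\Circ(f,s,\Delta)$ has $s^{O(1)}$ variables and degree at most $\delta=(\Delta+1)d+1$. It is satisfiable if $f$ has a circuit of size $s$ and product-depth $\Delta$. Every specialisation of $U$ is a circuit of size $s^{O(1)}$ and product-depth $\Delta$.
\end{lemma}

\begin{proof}
No gate has a constant term in $u$. By induction on $j$, the coefficient of a monomial of degree $e\ge1$ in a gate on level $j$ has degree at most $(j+1)e$ in $w$. This gives the degree bound. The bounds on the number of weights and on the specialisations are immediate.

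For satisfiability, work modulo monomials of degree above $d$. We claim that the weights can be chosen so that each gate of product-depth $j$ in the given circuit equals a constant plus a linear combination of gates of $U$ on levels at most $j$. Variables and sums are clear. Consider a product $\prod_b(c_b+g_b)$, where the $c_b$ are constants and the $g_b$ have no constant term. If more than $d$ of the $c_b$ vanish, the product is zero. Otherwise it is a scalar multiple of $\prod_{c_b=0}g_b\prod_{c_b\ne0}(1+g_b/c_b)$, which is a gate of $U$ up to an additive constant.
\end{proof}

We use the known constant-depth lower bound in the following form.

\begin{theorem}[\cite{LST25,For24}; see {\cite[Section~5]{GGLST26}}]\label{thm:LST}
Fix $\Delta$ and put $\gamma=4^{-\Delta}$. For large $n$ and $d=\lfloor\sqrt{\log n}\rfloor$, there are a homogeneous polynomial $P_n$ of degree $d$ in $n$ variables and a matrix $M(g)$ with the following properties over every field. The matrix has at most $n^d$ rows and columns, and its entries are coefficients of $g$ of degree $d$. Moreover $\rank M(P_n)\ge n$, and $\rank M(g)\le\rank M(P_n)/n$ whenever $g$ has a circuit of product-depth $\Delta$ and size $n^{O(d^\gamma)}$.
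\end{theorem}

Here $P_n$ is the word polynomial of~\cite{LST25} with $k=\lfloor\log(n/d)\rfloor$, whose relative rank is at least $2^{-k/2}$. The cited works bound the relative rank of the set-multilinear part of a size-$s$ circuit by $(sd^d)^{O(\Delta)}2^{-k\lfloor d^{1/(4^\Delta-1)}\rfloor/20}$. The statement follows by comparing the two bounds.

\subsection{Proof complexity}

\begin{definition}[Extended Frege modulo fields]
The atoms of \EF\ are $[g=0]$ for polynomials $g$ over $\F$. For all polynomials $g,h$ and scalars $\alpha,\beta$, its axioms are
\[
[0=0],\qquad \neg[1=0],\qquad [g=0]\wedge[h=0]\to[\alpha g+\beta h=0],\qquad [gh=0]\leftrightarrow[g=0]\vee[h=0].
\]
If $\F$ is ordered, there are also atoms $[g>0]$, axioms $[\alpha>0]$ for positive $\alpha\in\F$, and the axioms
\begin{gather*}
\neg[0>0],\qquad [g=0]\vee[g>0]\vee[-g>0],\\
[g>0]\wedge([h>0]\vee[h=0])\to[g+h>0],\qquad [g>0]\wedge[h>0]\to[gh>0].
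\end{gather*}
A \emph{refutation} of a system $\A$ is an Extended Frege refutation of finitely many axioms and atoms $[p=0]$ with $p\in\A$. Its size is at least the number of distinct monomials in its atoms, and our lower bounds count only these.
\end{definition}

From the usual equations for a $3$-CNF, including $x^2-x=0$, the axioms immediately give back its clauses over the atoms $[x=0]$. So \EF\ simulates Extended Frege.

An \IPS\ refutation~\cite{GP18} of $p_1=\dots=p_m=0$ is a circuit $C(x,y)$ with $C(x,0)=0$ and $C(x,p_1,\dots,p_m)=1$. We say explicitly when the Boolean axioms $x^2-x$ are included. In propositional systems, an equation over $\F_2$ is written as a parity of conjunctions.

\begin{definition}[Low-degree reduction]
We write $\A\vdash_e\B$ if there is a substitution $\sigma$ for the variables of $\B$ with two properties. It maps every variable and every monomial of $\B$ to a polynomial of degree at most $e$. For each $B\in\B$, we have $\sigma(B)=\sum_{A\in\A}h_AA$ with $\deg(h_AA)\le e$.
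\end{definition}

\begin{lemma}\label{lem:transfer}
Let $\A\vdash_e\B$, where $\A$ has $V$ variables. A refutation of $\B$ of size $S$ gives a refutation of $\A$ of size $\poly(S,|\A|,|\B|,(V+1)^e)$, and constant depth is preserved. This holds for \IPS\ over any field. Over $\F_2$ with Boolean axioms, it holds for \IPS, \ACtwo-Frege, $\mathsf{TC}^0$-Frege, Frege and \NC-Frege.
\end{lemma}

\begin{proof}
Apply $\sigma$ to the refutation and derive each $\sigma(B)$ from $\A$. Over $\F_2$, each $\sigma(y)^2-\sigma(y)$ is a combination of Boolean axioms of degree at most $2e$. All these identities can be written out with $(V+1)^{2e}$ monomials per polynomial. In \IPS\ we substitute them for the placeholders. In the propositional systems, such explicit identities have constant-depth proofs of polynomial size with parity gates~\cite{BIKPRS96}.
\end{proof}

\section{Hardness of Algebraic Circuit Lower Bounds for Extended Frege Modulo Fields}

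\begin{theorem}\label{thm:hard}
Let $\beta=\lceil d^{1/\Delta}\rceil$ and $s\ge2dK^{\beta+1}$. Suppose that an \EF\ refutation of $\Circ(f,s,\Delta)$ has $S$ distinct monomials. Then
\[
\max(d,\log S)>\tfrac12(K/2)^{1/(d-1)}.
\]
If all its individual degrees are at most $e$, then also $\max(d,e\log S)>K/4$.
\end{theorem}

\subsection{A branching program inside the universal circuit}

Consider matrices $L_1,\dots,L_d$ of linear forms, where $L_1$ is $1\times K$, $L_d$ is $K\times1$, and the others are $K\times K$:
\[
(L_j)_{a,b}=\sum_{i=1}^n z^j_{(a,i),b}\,u_i\quad(j<d),\qquad (L_d)_b=\sum_{i=1}^n y_{b,i}\,u_i.
\]
Let $\ABP(f,K)$ be the coefficient equations of $L_1\cdots L_d=f$. We call the elements of $[n]$ \emph{letters}. Fix scalars $c_\omega$ with
\[
f=\sum_{\omega=i_1\dots i_d}c_\omega u_{i_1}\cdots u_{i_d}.
\]
Let $Z^j_i$ be the coefficient matrix of $u_i$ in $L_j$, and put $\pth_\omega=Z^1_{i_1}\cdots Z^{d-1}_{i_{d-1}}y_{\cdot,i_d}$. Each equation of $\ABP(f,K)$ is a sum of polynomials $\pth_\omega-c_\omega$.

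\begin{lemma}\label{lem:embed}
Let $s\ge2dK^{\beta+1}$. One can assign two level-$0$ weights, its \emph{copies}, to each variable $x$ of $\ABP(f,K)$, and set all other weights to $0$ or $1$, so that the following holds. If for each $x$ one copy is replaced by $x$ and the other by $0$, then $U$ computes $L_1\cdots L_d$. Distinct variables have distinct copies.
\end{lemma}

\begin{proof}
Write each entry of each $L_j$ as the sum of two gates on level $0$. The copies are the two weights of $u_i$ in these gates. This uses at most $2dK^2$ gates.

Divide $[d]$ into intervals of length at most $\beta^j$ for level $j$, each a union of at most $\beta$ intervals for level $j-1$. An entry of the matrix product over an interval is a sum of products of at most $\beta$ entries from the previous level. Give each such product its own gate, with all $\lambda'_b=0$. This uses at most $dK^{\beta+1}$ gates per level. Since $\beta^\Delta\ge d$, the whole product is available at the output.
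\end{proof}

\subsection{The tower and its generic point at infinity}

Introduce variables $y^j_{b,\omega}$ for $1\le j<d$, $b\in[K]$ and $\omega\in[n]^{d-j}$, where $y^{d-1}_{b,i}=y_{b,i}$. Let $y^0_{1,\omega}$ denote the scalar $c_\omega$. Let $Z^j$ be the matrix $(z^j_{(a,i),b})$, with rows indexed by pairs $(a,i)$. Let $Y^j$ be the matrix $(y^j_{b,\omega})$, with columns indexed by words $\omega$. For an index $\alpha=(j,(a,i),\omega)$, put
\[
q_\alpha=(Z^jY^j)_{(a,i),\omega},\qquad t_\alpha=y^{j-1}_{a,i\omega},\qquad r_\alpha=q_\alpha-t_\alpha.
\]
For $\omega=i_1\dots i_d$, telescoping gives
\begin{equation}\label{eq:telescope}
\pth_\omega-c_\omega=\sum_{j=1}^{d-1}\sum_a\bigl(Z^1_{i_1}\cdots Z^{j-1}_{i_{j-1}}\bigr)_{1,a}\;r_{(j,(a,i_j),i_{j+1}\dots i_d)}.
\end{equation}

A \emph{line} is a row of some $Z^j$ or a column of some $Y^j$. Every variable lies in exactly one line. The \emph{multidegree} of a monomial records its degree in each line. Each $q_\alpha$ is multihomogeneous and involves two lines.

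Let $h=\lfloor K/2\rfloor$. A set $\Lambda$ of lines is \emph{small} if it has at most $h$ rows of each $Z^j$ and at most $h$ columns of each $Y^j$. Let $R_\Lambda$ be the polynomial ring in the variables of $\Lambda$.

Take matrices $A^j,B^j,G^j$ of fresh indeterminates. Here $A^j$ has $h$ columns, $B^j$ has $K-h$ rows, and $G^j$ is $K\times K$. Let $\mathbb L$ be the field they generate over $\F$. Define a point $\xi$ over $\mathbb L$ by
\begin{equation}\label{eq:xi}
Z^j=\begin{pmatrix}A^j&0\end{pmatrix}G^j,\qquad Y^j=(G^j)^{-1}\begin{pmatrix}0\\B^j\end{pmatrix}.
\end{equation}
Every $q_\alpha$ vanishes at $\xi$. If a polynomial vanishes at $\xi$, so do its multihomogeneous components. To see this, scale the rows of $A^j$ and the columns of $B^j$ by new indeterminates.

\begin{lemma}\label{lem:geometry}
Let $\Lambda$ be small. The $q_\alpha$ that lie in $R_\Lambda$ form a regular sequence. They generate the ideal of all polynomials in $R_\Lambda$ that vanish at $\xi$.
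\end{lemma}

\begin{proof}
We may extend scalars to $\Fbar$. Let $V$ be the zero set of these $q_\alpha$, and take a point of $V$. For each $j$, the selected columns of $Y^j$ span a space of dimension at most $h\le K-h$. This space lies in the common kernel of the selected rows of $Z^j$, which has dimension at least $K-h$. Some subspace of dimension exactly $K-h$ lies between the two. So the point has the form~\eqref{eq:xi} for suitable values of $A^j,B^j$ and invertible $G^j$.

Thus $V$ is the image of an irreducible variety under~\eqref{eq:xi}. It is irreducible, and a polynomial vanishes on $V$ exactly when it vanishes at $\xi$.

Consider the nonempty open subset of $V$ where, for each $j$, the selected rows of $Z^j$ are linearly independent. There the gradients of the $q_\alpha$ with respect to the $Y$-variables are linearly independent. So the codimension of $V$ equals the number of equations, and the scheme they define is generically smooth. Homogeneous equations of this codimension form a regular sequence, and their quotient ring is Cohen--Macaulay. A generically reduced Cohen--Macaulay ring is reduced~\cite[Chapter~18]{Eis95}. Hence the $q_\alpha$ generate the ideal of $V$.
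\end{proof}

\subsection{Evaluating polynomials}

For a set $\M$ of monomials, let $\langle\M\rangle$ be its linear span.

\begin{definition}
A set $\M$ of monomials containing $1$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The lines of each monomial in $\M$ form a small set.
\item Membership in $\M$ depends only on the multidegree.
\item For every monomial $\mu$, if $\mu q_\alpha\in\langle\M\rangle$ then $\mu t_\alpha\in\langle\M\rangle$.
\end{enumerate}
Let $I(\M)\subseteq\langle\M\rangle$ be the span of all $\mu r_\alpha$ with $\mu q_\alpha\in\langle\M\rangle$.
\end{definition}

Write $\topf(g)$ for the homogeneous part of $g$ of highest total degree. Call $g$ \emph{reduced} if $g=0$ or $\topf(g)(\xi)\ne0$.

\begin{lemma}\label{lem:reduce}
Let $\M$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item Every $g\in\langle\M\rangle$ is congruent modulo $I(\M)$ to a reduced $g^\circ\in\langle\M\rangle$.
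\item If $0\ne g\in I(\M)$, then $\topf(g)(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $g\neq0$ and $\topf(g)(\xi)=0$. Each multihomogeneous component of $\topf(g)$ vanishes at $\xi$ and, by (A1), involves a small set of lines. By Lemma~\ref{lem:geometry} it is a combination of the $q_\alpha$, and we may take all terms to have its multidegree. By (A2), we get $\topf(g)=\sum_\alpha p_\alpha q_\alpha$, where each $p_\alpha q_\alpha$ lies in $\langle\M\rangle$ and is homogeneous of degree $\deg g$. Then $g-\sum_\alpha p_\alpha r_\alpha$ lies in $\langle\M\rangle$ and has smaller degree. Repeat.

(b) Write $g$ as a linear combination of generators $\mu r_\alpha$, so that the largest degree $D$ of a $\mu q_\alpha$ is as small as possible. Let $\sum_\alpha p_\alpha r_\alpha$ collect the generators that attain $D$. If $\sum_\alpha p_\alpha q_\alpha\ne0$, this sum is $\topf(g)$, and it vanishes at $\xi$.

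Suppose instead that $\sum_\alpha p_\alpha q_\alpha=0$. Split this relation by multidegree. Each piece is a relation among a regular sequence, by Lemma~\ref{lem:geometry}, and is therefore a combination of Koszul relations. So $p_\alpha=\sum_{\alpha'}k_{\alpha\alpha'}q_{\alpha'}$ for an alternating matrix $(k_{\alpha\alpha'})$. We may take each $k_{\alpha\alpha'}q_\alpha q_{\alpha'}$ to be homogeneous of degree $D$ and, by (A2), in $\langle\M\rangle$. Since the matrix is alternating,
\[
\sum_\alpha p_\alpha r_\alpha=\sum_{\alpha,\alpha'}k_{\alpha\alpha'}(r_{\alpha'}+t_{\alpha'})r_\alpha=\sum_{\alpha,\alpha'}k_{\alpha\alpha'}t_{\alpha'}r_\alpha.
\]
By (A3), each $k_{\alpha\alpha'}t_{\alpha'}q_\alpha$ lies in $\langle\M\rangle$, and its degree is below $D$. This contradicts the choice of $D$.
\end{proof}

For $g\in\langle\M\rangle$, define $\val(g)=\topf(g^\circ)(\xi)\in\mathbb L$, with $\val(g)=0$ if $g^\circ=0$.

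This does not depend on the choice of $g^\circ$. Take two reduced representatives, not both zero, and let $D$ be the larger of their degrees. By Lemma~\ref{lem:reduce}(b), their parts of degree $D$ have the same value at $\xi$. One of these values is nonzero, so both representatives have degree $D$ and give the same value.

It follows that $\val(g)=0$ if and only if $g\in I(\M)$. It also follows that $\val(g)$ is unchanged when $\M$ is enlarged to another admissible set.

If $\F$ is ordered, fix an ordering of the purely transcendental extension $\mathbb L$ that extends it.

\begin{lemma}\label{lem:assignment}
Let $\M\subseteq\M'$ be admissible, and suppose that the product of any two monomials of $\M$ lies in $\M'$. Make $[g=0]$ true when $\val(g)=0$, and $[g>0]$ true when $\val(g)>0$. This satisfies every axiom of \EF\ whose polynomials lie in $\langle\M\rangle$.
\end{lemma}

\begin{proof}
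Scalars are reduced, so $\val(\alpha)=\alpha$. Also $\val(-g)=-\val(g)$, and $I(\M)$ is a linear space. For $g,h\in\langle\M\rangle$ we have
\[
gh-g^\circ h^\circ=(g-g^\circ)h+g^\circ(h-h^\circ)\in I(\M').
\]
The product $g^\circ h^\circ$ is reduced. Hence $\val(gh)=\val(g)\val(h)$.

These facts give every axiom except the one for positive sums. Let $\val(g)>0$. If $\val(h)=0$, then $g^\circ$ also represents $g+h$. If $\val(h)>0$, then the top form of $g^\circ+h^\circ$ is $\topf(g^\circ)$, $\topf(h^\circ)$, or their sum. In each case it is positive at $\xi$.
\end{proof}

We use two families of monomials. Let $\mathcal D_t$ consist of the monomials of degree at most $t$. It is admissible when $t\le K/2$.

Let $\mathcal S_t$ consist of the monomials $\mu$ that involve at most $t$ rows and for which there is a set $\Sigma$ of at most $t$ letters such that:
\begin{itemize}
\item every row $(a,i)$ involved in $\mu$ has $i\in\Sigma$;
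\item every column $\omega$ involved in $\mu$ is a word over $\Sigma$.
\end{itemize}
There is no bound on exponents. Such a monomial involves at most $t^{d-1}$ columns of each $Y^j$. Replacing $q_\alpha$ by $t_\alpha$ adds no row, and adds at most the column $i\omega$, which is a word over $\Sigma$. So $\mathcal S_t$ is admissible when $t^{d-1}\le K/2$.

Clearly $\mathcal D_t\mathcal D_t\subseteq\mathcal D_{2t}$ and $\mathcal S_t\mathcal S_t\subseteq\mathcal S_{2t}$. A monomial in at most $t$ distinct variables of $\ABP(f,K)$ lies in $\mathcal S_t$. By~\eqref{eq:telescope}, if $t\ge d$ and $\M$ is an admissible $\mathcal D_t$ or $\mathcal S_t$, every equation of $\ABP(f,K)$ lies in $I(\M)$.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:embed}, choosing independently and uniformly for each variable which copy becomes $0$. A monomial containing $k$ distinct copies survives with probability at most $2^{-k}$. By the union bound, there is a choice $\sigma$ under which every surviving monomial of the refutation has at most $\lfloor\log S\rfloor$ distinct variables. The substitution $\sigma$ maps axioms of \EF\ to axioms. It maps each equation of $\Circ(f,s,\Delta)$ to zero or to an equation of $\ABP(f,K)$.

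Let $t=\max(d,\lfloor\log S\rfloor)$. After substitution, every polynomial in the refutation lies in $\langle\mathcal S_t\rangle$. Suppose that $(2t)^{d-1}\le K/2$. Then Lemma~\ref{lem:assignment} applies to $\mathcal S_t\subseteq\mathcal S_{2t}$. Give each atom the truth value of its image under $\sigma$. This satisfies all the axioms and input equations used in the refutation, contradicting the soundness of Extended Frege. So $(2t)^{d-1}>K/2$, which is the first claim.

For the second claim, let $t=\max(d,e\lfloor\log S\rfloor)$. Distinct surviving copies become distinct variables, so every polynomial lies in $\langle\mathcal D_t\rangle$. If $2t\le K/2$, the same argument applies to $\mathcal D_t\subseteq\mathcal D_{2t}$.
\end{proof}

\begin{corollary}\label{cor:hard}
Both bounds of Theorem~\ref{thm:A} hold.
\end{corollary}

\begin{proof}
For the first bound, $\beta\le\lceil\sqrt d\rceil$, so we can take $K=s^{\Omega(1/\sqrt d)}$. Then
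\[
\tfrac12(K/2)^{1/(d-1)}=s^{\Omega(d^{-3/2})}\ge2^{\Omega((\log s)^{1/4})}>d.
\]
For the second bound, $\beta=2$, so we can take $K=\Omega(s^{3/10})$. Then $d\le K/4$, and so $\log S>K/(4s^{1/10})=\Omega(s^{1/5})$.
\end{proof}

\section{Short Constant-Depth Proofs of the Tensor Rank Principle}

In this section the field is $\F_2$ and the Boolean axioms are included. For a tensor $A$ of order $r$ and dimension $N$, the system $\TRankP^N_K(r,A)$ of~\cite{GGLST26} consists of the equations
\[
\sum_{k=1}^K\prod_{j=1}^r x_{j,k,i_j}=A_{i_1,\dots,i_r}\qquad(i_1,\dots,i_r\in[N]).
\]
We use two known facts. The clauses saying that $2m$ pigeons sit in $m$ holes have constant-depth Frege refutations of size quasipolynomial in $m$~\cite{PWW88,MPW02}. Constant-depth \IPS\ over $\F_2$ polynomially simulates \ACtwo-Frege~\cite{GP18}.

\begin{theorem}\label{thm:tensor}
Let $K\ge2$, $t=\lceil\log K\rceil+2$ and $r>t$. Let $A$ be diagonal of order $r$, with at least $4tK$ nonzero entries. Then $\TRankP^N_K(r,A)$ has \IPS\ and \ACtwo-Frege refutations of size $\poly(r)\,2^{(\log K)^{O(1)}}$. Their depth is an absolute constant.
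\end{theorem}

\begin{proof}
Choose a set $J$ of $m=4tK$ indices $i$ with $A_{i,\dots,i}=1$. Let $b=\lceil\log(m+1)\rceil$, and choose distinct nonzero labels $c_i\in\F_2^b$ for $i\in J$. Define
\[
\bar x_{j,k}=\sum_{i\in J}x_{j,k,i}\,c_i\quad(j\le t),\qquad y_{k,i}=\prod_{j>t}x_{j,k,i}.
\]
Thus $\bar x_{j,k}$ is a vector of $b$ linear forms.

\emph{Pigeons.} A pigeon is a tuple $\pi=(i,a_1,\dots,a_t)$ with $i\in J$, $a_j\in\F_2^b$ and $\langle a_j,c_i\rangle=1$ for all $j$. There are $m2^{(b-1)t}$ pigeons. For $i_1,\dots,i_t\in J$, multiply the equation indexed by $(i_1,\dots,i_t,i,\dots,i)$ by $\prod_j\langle a_j,c_{i_j}\rangle$, and add the results. Since $A$ is diagonal and $r>t$, we get
\begin{equation}\label{eq:contract}
\sum_{k=1}^K y_{k,i}\prod_{j=1}^t\langle a_j,\bar x_{j,k}\rangle=1.
\end{equation}

\emph{Holes.} Say that $\pi$ \emph{fits} $v=(v_1,\dots,v_t)\in(\F_2^b)^t$ if $\langle a_j,v_j\rangle=1$ for all $j$. Fix $v$. At most $t2^{(b-1)t}$ pigeons have $c_i\in\{v_1,\dots,v_t\}$. For any other $i$, the two conditions $\langle a_j,c_i\rangle=\langle a_j,v_j\rangle=1$ leave at most $2^{b-2}$ choices for each $a_j$. Since $2^t\ge4K$, the number of pigeons that fit $v$ is at most
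\[
t2^{(b-1)t}+m2^{(b-2)t}\le 2t\,2^{(b-1)t}=:H.
\]
Fix an injection $\varphi_v$ from these pigeons into $[H]$. The holes are the pairs $(k,h)\in[K]\times[H]$. There are exactly half as many holes as pigeons.

\emph{The map.} Let $E_{k,v}$ be the product of $bt$ affine forms that indicates $(\bar x_{1,k},\dots,\bar x_{t,k})=v$. Put
\[
p_{\pi,(k,h)}=y_{k,i}\sum_{v:\ \pi\text{ fits }v,\ \varphi_v(\pi)=h}E_{k,v}.
\]
On Boolean points, exactly one $E_{k,v}$ equals $1$ for each $k$. Since $\varphi_v$ is injective, $p_{\pi,\eta}p_{\pi',\eta}$ vanishes on all Boolean points, for every hole $\eta$ and all $\pi\ne\pi'$. So does $p_{\pi,\eta}^2+p_{\pi,\eta}$. Moreover, $\sum_\eta p_{\pi,\eta}$ agrees on Boolean points with the left side of~\eqref{eq:contract}.

All these polynomials have $2^{O(\log^3K)}$ monomials, each of degree $O(r+\log^2K)$. We derive the identities from the Boolean axioms by making each monomial multilinear. This has depth $O(1)$ and size $\poly(r)\,2^{O(\log^3K)}$. We obtain the hole clauses and the equations $\sum_\eta p_{\pi,\eta}=1$. Writing $p_\eta=p_{\pi,\eta}$, the pigeon clause for $\pi$ follows from the identity
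\[
\prod_\eta(1+p_\eta)=\Bigl(1+\sum_\eta p_\eta\Bigr)\prod_\eta(1+p_\eta)+\sum_\eta(p_\eta+p_\eta^2)\prod_{\eta'\ne\eta}(1+p_{\eta'}).
\]
In \ACtwo-Frege, it follows because an odd parity has a true input.

There are $2^{O(\log^2K)}$ pigeons. Substituting the $p_{\pi,\eta}$ into a quasipolynomial refutation of the weak pigeonhole principle finishes the proof.
\end{proof}

The setting of \cite[Theorem~1.4]{GGLST26} is as follows. The polynomial $f\in\F_2[u_1,\dots,u_n]$ has degree at most $\ell$, where $\ell\ge2$. The size satisfies $s\ge4n^2(\ell+1)^4$, and $K=\lfloor\sqrt s\rfloor$. The tensor $A$ is diagonal of order $n$, with the coefficients of $f$ on its diagonal. The hypothesis is that $\TRankP^N_K(n,A)$ needs \IPS\ refutations of size $2^{K^\varepsilon}$ in a given constant depth.

\begin{corollary}\label{cor:false}
In this setting, suppose that $s\le4^{n-3}$. Then either $f$ has a depth-two circuit of size $s$, or $\TRankP^N_K(n,A)$ has an \IPS\ refutation of size $2^{(\log K)^{O(1)}}$ whose depth is an absolute constant.
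\end{corollary}

\begin{proof}
We have $K\le2^{n-3}$, so $t<n$. Also $K\ge2n(\ell+1)^2\ge 6n(\ell+1)$. If $f$ has fewer than $4tK$ monomials, their sum is a circuit of size at most $4nK(\ell+1)\le K^2\le s$. Otherwise Theorem~\ref{thm:tensor} applies with $r=n\le K$.
\end{proof}

\section{Equivalence of Rank-Based Lower Bounds and the Weak Rank Principle}

\subsection{The weak rank principle is sufficient}

Let $U\colon\F^W\to\F^N$ be any polynomial map of degree at most $\delta$, such as the coefficient map of a universal circuit. Let $f\in\F^N$.

\begin{definition}
A \emph{rank certificate} for the system $U(w)=f$ consists of an integer $r\ge1$ and a matrix $M$ of polynomials on $\F^N$. We require that $\rank M(U(w))\le r$ for all $w\in\Fbar^W$, and that $\rank M(f)\ge2r$. Its \emph{degree} $\kappa$ is the largest degree of an entry of $M$.
\end{definition}

Ordinary rank methods have $\kappa=1$.

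\begin{theorem}\label{thm:sufficient}
Let $(r,M)$ be a rank certificate of degree $\kappa$, and put $e=\kappa\delta$. Let $c=1$ if $\F$ is infinite, and $c=\lceil\log(re+1)\rceil$ otherwise. Put $\rho=c(e+1)r$.
\begin{enumerate}[label=(\alph*)]
\item If $\rank M(f)\ge2\rho$, then $\{U(w)=f\}\vdash_e\WRank_\rho$.
\item In every case, $\{U(w)=f\}\vdash_{je}\WRank_{\rho'}$ for some $j=O(\log(e\log4r))$ and $\rho'\le(2r)^j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The matrix $T(w)=M(U(w))$ has entries of degree at most $e$, and its rank over $\F(w)$ is at most $r$. Choose a maximal nonsingular submatrix $T_{I,J}$. Its determinant has degree at most $re$. So it is nonzero at some point $w_0$ over an extension $\mathbb E$ of $\F$ of degree $c$. We have
\[
T=PQ,\qquad P=T_{\cdot,J},\qquad Q=T_{I,J}^{-1}T_{I,\cdot}.
\]
Expand both factors as power series in $w-w_0$. Let $P_i$ be the part of $P$ of degree $i$, and let $Q_{\le i}$ be the part of $Q$ of degree at most $i$. Since $T$ has degree at most $e$,
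\[
T=\sum_{i=0}^eP_i\,Q_{\le e-i}.
\]

Choose a basis $\theta_1,\dots,\theta_c$ of $\mathbb E$ over $\F$ and an $\F$-linear map $\tau\colon\mathbb E\to\F$ with $\tau(1)=1$. Write $P_i=\sum_a\theta_aP_{i,a}$ with $P_{i,a}$ over $\F[w]$. Applying $\tau$ to coefficients gives
\[
T=\sum_{i,a}P_{i,a}\,\tau(\theta_aQ_{\le e-i}).
\]
After padding with zeros, this is a factorisation $T=\widetilde P\widetilde Q$ over $\F[w]$ with inner dimension $\rho$. Each product of matching entries has degree at most $e$.

Choose constant matrices $A,B$ with $A\,M(f)\,B=I_{2\rho}$. Substitute $Z=A\widetilde P$ and $Y=\widetilde QB$. Then
\[
ZY-I_{2\rho}=A\bigl(M(U(w))-M(f)\bigr)B.
\]
Replacing the coordinates of $U(w)$ by those of $f$ one at a time writes each entry as a combination, of degree at most $e$, of the polynomials $U_\mu(w)-f_\mu$.

(b) Apply (a) to $(r^j,M^{\otimes j})$, which has degree at most $j\kappa$ and satisfies $\rank M^{\otimes j}(f)\ge(2r)^j$. It suffices that $2^j\ge2(je+1)\lceil\log(r^jje+1)\rceil$. This holds for some $j=O(\log(e\log4r))$.
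\end{proof}

\begin{corollary}\label{cor:frege}
Let $\F=\F_2$, and let $\Circ(f,s,\Delta)$ have a rank certificate of degree $\kappa$ with at most $p$ rows and columns. Under the condition of Theorem~\ref{thm:sufficient}(a), it has an \NC-Frege refutation of size $\poly(p,s^{\kappa d\Delta})$. In every case, it has a Frege refutation of size quasipolynomial in $p\,s^{\kappa d\Delta}$.
\end{corollary}

\begin{proof}
The implication $ZY=I\to YZ=I$ for square matrices over $\F_2$ has polynomial-size \NC-Frege proofs and quasipolynomial-size Frege proofs~\cite{HT15}. Padding $Z$ and $Y$ with zeros gives refutations of $\WRank$, since $YZ$ then has a zero row. Apply Theorem~\ref{thm:sufficient} and Lemma~\ref{lem:transfer}.
\end{proof}

By Theorem~\ref{thm:LST}, condition (a) holds for $P_n$. This recovers, for our encoding, the propositional upper bound of~\cite{GGLST26}.

\subsection{The weak rank principle is necessary}

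\begin{lemma}\label{lem:necessary}
Let $n\ge2$, $\beta=\lceil d^{1/\Delta}\rceil$ and $s\ge2dK^{\beta+1}$. For every $f$, we have $\WRank_K\vdash_e\Circ(f,s,\Delta)$ with $e=d^2\lceil\log n\rceil$.
\end{lemma}

\begin{proof}
Split $Z$ into $K\times K$ blocks $Z_0,Z_1$, and $Y$ into blocks $Y_0,Y_1$. The equations say that $Z_aY_b$ is $I_K$ if $a=b$ and is $0$ otherwise. For a binary string $v=v_1\dots v_m$, put
\[
Z_v=Z_{v_1}\cdots Z_{v_m},\qquad Y_v=Y_{v_m}\cdots Y_{v_1}.
\]
Cancelling from the middle shows, in degree $2m$, that $Z_vY_{v'}$ is $I_K$ if $v=v'$ and is $0$ for every other $v'$ of length $m$.

Identify the letters with distinct binary strings of length $\ell=\lceil\log n\rceil$, and words with their concatenations. In $\ABP(f,K)$, substitute
\[
z^j_{(a,i),b}=(Z_i)_{a,b},\qquad y_{b,i}=\sum_{\omega'\in[n]^{d-1}}c_{\omega'i}\,(Y_{\omega'})_{b,1}.
\]
Then $\pth_{\omega i}$ becomes $\sum_{\omega'}c_{\omega'i}(Z_\omega Y_{\omega'})_{1,1}$, which reduces to $c_{\omega i}$ in degree $2\ell(d-1)$.

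Now compose with Lemma~\ref{lem:embed}. A monomial of $\Circ(f,s,\Delta)$ contains at most $d$ level-$0$ weights, counted with multiplicity. Each becomes a polynomial of degree at most $\ell d$, and all other weights become constants.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:equiv}
Let $\mathcal P$ be constant-depth \IPS\ over a field $\F$. Alternatively, let $\F=\F_2$ with Boolean axioms, and let $\mathcal P$ be constant-depth \IPS, \ACtwo-Frege or $\mathsf{TC}^0$-Frege. Call a family \emph{easy} if it has quasipolynomial-size $\mathcal P$-refutations of some fixed depth. For every constant $\Delta\ge2$, the following are equivalent.
\begin{enumerate}
\item The family $\WRank_K$ is easy.
\item A family $\Circ(f_n,s,\Delta')$ is easy whenever $d$, $\Delta'$ and $\log s$ are polylogarithmic in $n$ and it has rank certificates of polylogarithmic degree and quasipolynomial dimensions.
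\item The family $\Circ(P_n,\lfloor n^{d^\gamma}\rfloor,\Delta)$ of Theorem~\ref{thm:LST} is easy.
\item For some homogeneous polynomials $f_n$ in $n$ variables with $2\le\deg f_n\le\log n$, given for all large $n$, the family $\Circ(f_n,n,2)$ is easy.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. In Theorem~\ref{thm:sufficient}(b), the degree $je$ is polylogarithmic and $\rho'$ is quasipolynomial. Apply Lemma~\ref{lem:transfer}.

$(2)\Rightarrow(3)$. By Lemma~\ref{lem:universal} and Theorem~\ref{thm:LST} over $\Fbar$, the matrix $M$ and $r=\lfloor\rank M(P_n)/n\rfloor$ form a rank certificate of degree one.

$(3)\Rightarrow(4)$. Take $f_n=P_n$, and set to zero all weights that do not belong to the smaller universal circuit.

$(4)\Rightarrow(1)$. Given a large $K$, let $n=2^{\lceil16\log^2K\rceil}$ and $d=\deg f_n$. Since $\log K\le\sqrt{\log n}/4$ and $d\le\log n$, we have $2dK^{\lceil\sqrt d\rceil+1}\le n$. By Lemma~\ref{lem:necessary}, $\WRank_K\vdash_e\Circ(f_n,n,2)$ with $e=O(\log^3n)$. Lemma~\ref{lem:transfer} gives a refutation of $\WRank_K$ of size quasipolynomial in $n$, and hence in $K$.
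\end{proof}

\end{document}
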